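# Regularizing a hypergraph with easy links: just refine random links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Shapira and Wigderson proved that if all links of a $k$-graph have homogeneous partitions of size $r$, then the $k$-graph has an $\varepsilon$-homogeneous partition of size $2^{(r/\varepsilon)^{O(1)}}$. We give a one-page, self-contained proof: the common refinement of the partitions of a few random links already works. The proof needs a weaker hypothesis and gives the smaller bound $\exp(O_k(\varepsilon^{-2(k-2)}\log^{k-1}r))$, whose dependence on $r$ is optimal. We also give a short proof of their companion tower-type lower bound, with the tower height raised from $\log(1/\varepsilon)$ to $\varepsilon^{-1/3}$.

## 1. Introduction

### Definitions

Logarithms are to base 2, and random choices are uniform. We identify a $k$-partite $k$-graph $H$ with its indicator function $f:V_1\times\dots\times V_k\to\{0,1\}$. Fixing $k-2$ coordinates gives a bipartite graph between the two remaining parts, called a *link*. The *slicewise VC-dimension* of $H$ is the largest VC-dimension of the family of vertex neighbourhoods of a link.

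A *partition* of $H$ consists of a partition $\mathcal P_j$ of each $V_j$ into *classes*. It is an *equipartition* if the class sizes in each $\mathcal P_j$ differ by at most one. A *cell* is a product of $k$ classes, one from each $\mathcal P_j$, and its *density* is the average of $f$ on it. The partition is *$\varepsilon$-homogeneous* if the cells with density in $(\varepsilon,1-\varepsilon)$ cover at most an $\varepsilon$-fraction of $V_1\times\dots\times V_k$.

### Previous results

Chernikov and Towsner [CT1], and independently Terry and Wolf [TW] for $k=3$, proved that bounded slicewise VC-dimension gives homogeneous partitions of bounded size. For $k=3$, Terry proved a double-exponential upper bound [T1] and a single-exponential lower bound [T2]. Gishboliner, Shapira and Wigderson closed the gap with the following theorem.

> **Theorem** ([GSW, Theorems 1.4 and 1.3]). Let $0<\varepsilon<1/2$, and let $H$ be a $k$-partite $k$-graph with parts of equal size. Suppose that every link has a $c_k\varepsilon^6$-homogeneous partition of size at most $r$, where $c_k>0$ is a small constant. Then $H$ has an $\varepsilon$-homogeneous equipartition of size $2^{(r/\varepsilon)^{O(1)}}$. In particular, bounded slicewise VC-dimension gives size $2^{(1/\varepsilon)^{O(1)}}$.

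This result is an input to the recent classification of Sheats and Terry [ST]. I know of no better bound and of no other proof.

### What is new

**Theorem 1.** Let $k\ge3$, $r\ge2$ and $0<\varepsilon<1/2$, and put
$$\delta=\frac{\varepsilon^2}{k\,2^{k+3}},\qquad m=\Big\lceil\frac{\log r}{\delta}\Big\rceil,\qquad T=r^{m^{k-2}},\qquad K=\lceil T/\delta\rceil .$$
Suppose that every link of a $k$-partite $k$-graph $H$ has a $\delta$-homogeneous partition with at most $r$ classes on each side. Then $H$ has an $\varepsilon$-homogeneous equipartition in which each $V_j$ has $\min(K,|V_j|)$ classes. Its size is at most
$$\exp\big(O_k(\varepsilon^{-2(k-2)}\log^{k-1}r)\big).$$

**Corollary 2.** If $H$ has slicewise VC-dimension at most $d$, then it has an $\varepsilon$-homogeneous equipartition of size $\exp\big(O_{k,d}(\varepsilon^{-2(k-2)}\log^{k-1}(1/\varepsilon))\big)$.

These statements contain the theorem above. The hypothesis asks for accuracy $\varepsilon^2$ in place of $\varepsilon^6$. The bound is quasi-polynomial in $r$ rather than exponential. In the corollary, the power of $1/\varepsilon$ does not depend on $d$.

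The main point is the proof. The argument in [GSW] has four stages:

1. It cleans each link partition into equal classes of near-twins.
2. It counts chains of twins by induction.
3. It clusters the $(k-1)$-tuples of vertices.
4. It converts these clusters into a vertex partition by a case analysis.

We need none of these stages. We take the common refinement of the given link partitions over a random grid. This is the natural approach which, as [GSW, §1.1] remarks, had seemed to cost two exponentials.

Here is the idea for three parts $A,B,C$. Sample a few vertices of $B$, and take the common refinement of the partitions that their links induce on $C$. Two vertices $y,y'$ in the same class typically behave alike on the pairs $(a,b)$ with $b$ in the sample. For fixed $a$, the link of $a$ leaves essentially only $r^2$ candidates for the set of $b$ on which $y$ and $y'$ differ. A sample of size $O_\varepsilon(\log r)$ detects every large candidate. So $y$ and $y'$ behave alike on almost all pairs $(a,b)$.

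Section 2 contains the whole proof. The other two sections are independent of it. Section 3 shows that $\log^{k-1}r$ is optimal, and Section 4 simplifies and strengthens the second theorem of [GSW].

**Credit.** Replacing one coordinate at a time by a sample is a known way to prove uniform convergence in product spaces [CD, LM, CM1]. Random grids are used to discretize set families in [HMS], and related packing lemmas appear in [CM2, CT2]. Those works assume exact VC-type bounds, whereas our hypothesis controls each link only on average. Lemma 3 is the standard argument of [FPS, Lemma 2.3] and [GSW, Lemma 2.4], and Lemma 4 is a standard exponential-moment bound. We prove both.

## 2. Proof of Theorem 1

Let $\mathcal P$ be a partition of a finite set $X$. A *$\mathcal P$-pair* is a random pair $(y,y')$ obtained by choosing $y\in X$ and then choosing $y'$ in the class of $y$. Each of $y,y'$ is uniform on $X$. Given their class, they are independent and uniform in it.

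For a partition $\mathcal P$ of $V_j$, define
$$\operatorname{err}(\mathcal P)=\Pr\big[f(x,y)\ne f(x,y')\big],$$
where $(y,y')$ is a $\mathcal P$-pair placed in coordinate $j$, and $x$ is an independent random choice of the other $k-1$ coordinates.

**Lemma 3.** Let $k\ge2$ and $0<\varepsilon<1/2$. If $\operatorname{err}(\mathcal P_j)\le\varepsilon^2/k$ for every $j$, then $(\mathcal P_1,\dots,\mathcal P_k)$ is $\varepsilon$-homogeneous.

*Proof.* Take independent $\mathcal P_j$-pairs $(y_j,y_j')$, and change $(y_1,\dots,y_k)$ into $(y'_1,\dots,y'_k)$ one coordinate at a time. Step $j$ changes the value of $f$ with probability $\operatorname{err}(\mathcal P_j)$. So $f$ differs on the two tuples with probability at most $\varepsilon^2$.

Given that the tuples lie in a cell of density $\rho$, this probability is $2\rho(1-\rho)$, which is at least $\varepsilon$ when $\rho\in(\varepsilon,1-\varepsilon)$. Hence such cells have total measure at most $\varepsilon$. ∎

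A *sample* from $X$ is a sequence $S$ of $m$ independent random elements of $X$. For $D\subseteq X$, let $\mu(D)=|D|/|X|$, and let $\mu_S(D)$ be the fraction of the terms of $S$ that lie in $D$.

**Lemma 4.** For every nonempty family $\mathcal D$ of subsets of $X$,
$$\mathbb E\max_{D\in\mathcal D}\big(\mu(D)-2\mu_S(D)\big)\le\frac{2\log|\mathcal D|}{m}.$$

*Proof.* Put $Z_D=\frac m2(\mu(D)-2\mu_S(D))$. Since $1-x\le2^{-x}$ for $x\ge0$,
$$\mathbb E\,2^{Z_D}=2^{m\mu(D)/2}\big(1-\mu(D)/2\big)^m\le1.$$
By Jensen's inequality, $2^{\mathbb E\max_D Z_D}\le\sum_D\mathbb E\,2^{Z_D}\le|\mathcal D|$. ∎

**Proof of Theorem 1.** By Lemma 3 and symmetry, it suffices to find an equipartition $\mathcal P$ of $V_k$ into $\min(K,|V_k|)$ classes with $\operatorname{err}(\mathcal P)\le\varepsilon^2/k$.

Fix a partition of each link as in the hypothesis. For $i<k$, define $g_i:V_1\times\dots\times V_k\to\{0,1\}$ as follows: in every link between $V_i$ and $V_k$, replace $f$ on each cell by its majority value. By homogeneity, $g_i$ differs from $f$ on at most a $2\delta$-fraction of all $k$-tuples.

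*The partition.* Take independent samples $S_2,\dots,S_{k-1}$ from $V_2,\dots,V_{k-1}$. Each of the $m^{k-2}$ tuples in $S_2\times\dots\times S_{k-1}$ has a link between $V_1$ and $V_k$, and so gives a partition of $V_k$. The common refinement of these partitions has at most $T$ classes, which we call *atoms*.

List $V_k$ atom by atom, and cut the list into $\min(K,|V_k|)$ intervals whose lengths differ by at most one. These intervals form $\mathcal P$. Fewer than $T$ intervals meet more than one atom, and each such interval has length at most $2|V_k|/K$. So a $\mathcal P$-pair lies in two different atoms with probability at most $2\delta$.

*The analysis.* Given the samples, choose independently a $\mathcal P$-pair $(y,y')$, vertices $x_i\in V_i$ for $1\le i<k$, and a random term $s_i$ of $S_i$ for $2\le i<k$. For $1\le i<k$, put
$$w_i=(x_1,\dots,x_i,s_{i+1},\dots,s_{k-1}),\qquad p_i=\Pr\big[f(w_i,y)\ne f(w_i,y')\big].$$
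Probabilities are over all choices, including the samples. Thus $p_{k-1}=\mathbb E\operatorname{err}(\mathcal P)$.

The tuple $w_i$ is uniform. Whatever the samples and $w_i$ are, each of $y,y'$ is uniform on $V_k$. So each of $(w_i,y)$ and $(w_i,y')$ is a uniform $k$-tuple, and therefore
$$\text{replacing $f$ by any $g_j$ in the definition of $p_i$ changes it by at most $4\delta$.}\tag{1}$$

If $y$ and $y'$ lie in the same atom, then $g_1(w_1,y)=g_1(w_1,y')$. By (1), $p_1\le 2\delta+4\delta=6\delta$.

Now let $2\le i<k$. The tuples $w_{i-1}$ and $w_i$ differ only in coordinate $i$, where they have $s_i$ and $x_i$ respectively. Let $z$ consist of their other $k-2$ coordinates, and put
$$D=\{v\in V_i:\ g_i(z,v,y)\ne g_i(z,v,y')\}.$$
Averaging over the choices of $x_i$ and $s_i$, and using (1), gives
$$p_i\le\mathbb E\,\mu(D)+4\delta,\qquad \mathbb E\,\mu_{S_i}(D)\le p_{i-1}+4\delta .$$
The set $D$ is determined by $z$ and by the classes of $y$ and $y'$ in the link of $z$. So $D$ belongs to a family of at most $r^2$ sets that depends on $z$ alone. Since $z$ is independent of $S_i$, we may apply Lemma 4 to this family for each fixed $z$. This gives
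$$\mathbb E\,\mu(D)\le2\,\mathbb E\,\mu_{S_i}(D)+4\delta .$$

The last three inequalities yield $p_i\le2p_{i-1}+16\delta$, that is, $p_i+16\delta\le2(p_{i-1}+16\delta)$. Hence
$$\mathbb E\operatorname{err}(\mathcal P)=p_{k-1}\le2^{k-2}\cdot22\delta\le2^{k+3}\delta=\varepsilon^2/k .$$
Some choice of the samples therefore gives the required partition. ∎

**Proof of Corollary 2.** As in [GSW], we only need the known graph case, which we recall. Haussler's packing lemma [H] says the following. If a family of subsets of $Y$ has VC-dimension at most $d$, and any two members differ in at least $\gamma|Y|$ points, then it has $O_d(\gamma^{-d})$ members.

Take $\gamma=\delta^2/4$. On each side of a link, choose a maximal family of neighbourhoods separated in this way, and group the vertices by a nearest member. Both resulting partitions have $\operatorname{err}\le2\gamma=\delta^2/2$. By Lemma 3 with $k=2$, they form a $\delta$-homogeneous partition of the link. Now apply Theorem 1 with $r=O_d(\delta^{-2d})$. ∎

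## 3. The dependence on $r$ is optimal

From here on we use Hoeffding's inequality:
$$\Pr\big[|\mathrm{Bin}(N,\tfrac12)-N/2|\ge\lambda\big]\le2e^{-2\lambda^2/N}.$$

**Proposition 5.** Let $k\ge3$, $0<\varepsilon\le1/32$ and $r\ge\varepsilon^{-2}$. There is a $k$-partite $k$-graph whose links have $0$-homogeneous partitions with at most $r$ classes on each side, and whose $\varepsilon$-homogeneous partitions all have size $\exp(\Omega_k(\varepsilon^{-(k-2)}\log^{k-1}r))$.

*Proof.* Put $q=\lfloor1/(32\varepsilon)\rfloor$ and $\ell=\lfloor\log r\rfloor$, so that $q\ell\le r$. Let $V_1,\dots,V_{k-1}$ be copies of $\mathbb Z_q\times[\ell]$. Let $L\subseteq V_1\times\dots\times V_{k-1}$ consist of the tuples whose $\mathbb Z_q$-components sum to zero. Then $L$ has density $1/q$ and size $q^{k-2}\ell^{k-1}$. Let $V_k$ be the power set of $L$, and set $f(x,y)=1$ exactly when $x\in y$. (This extends the power-set configuration used in [T2, ST].)

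In any link, split each side other than $V_k$ into singletons. A link with side $V_k$ involves only $\ell$ tuples of $L$, so the vertices of $V_k$ have at most $2^\ell\le r$ distinct neighbourhoods in it. Grouping them by neighbourhood gives the required link partition.

Now take an $\varepsilon$-homogeneous partition with $N$ classes in $V_k$. Rounding each cell to its majority value gives a function $g$ within normalized Hamming distance $2\varepsilon$ of $f$. For at least half of all $y$, the functions $f(\cdot,y)$ and $g(\cdot,y)$ are within distance $4\varepsilon$. Some class contains at least $|V_k|/(2N)$ such vertices. Any two of them, $y$ and $y'$, satisfy $|y\triangle y'|\le8\varepsilon q|L|\le|L|/4$. By Hoeffding's inequality, $1/(2N)\le2e^{-|L|/8}$. ∎

The argument is unchanged if the parts are blown up to a common size. So for fixed $k$ and fixed $\varepsilon\le1/32$, the optimal bound in Theorem 1 is $\exp(\Theta(\log^{k-1}r))$. The optimal power of $1/\varepsilon$ in the exponent lies between $k-2$ and $2(k-2)$; we do not determine it.

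## 4. Regular links do not suffice

A bipartite graph or tripartite $3$-graph is *$\varepsilon$-regular* if passing to subsets containing at least an $\varepsilon$-fraction of each part changes its density by at most $\varepsilon$. For $3$-graphs this is called weak regularity. An equipartition is *weakly $\varepsilon$-regular* if all but an $\varepsilon$-fraction of its cells are $\varepsilon$-regular. Let $\operatorname{twr}(0)=1$ and $\operatorname{twr}(j+1)=2^{\operatorname{twr}(j)}$.

**Theorem 6.** Let $0<\delta\le\varepsilon$ with $\varepsilon$ sufficiently small, and let $n\ge n_0(\delta)$. There is an $n$-vertex tripartite $3$-graph $H$ such that:

1. every link has a partition into $O(\delta^{-6})$ classes in which every cell is $\delta$-regular;
2. every weakly $\varepsilon$-regular equipartition of $H$ has at least $\operatorname{twr}(\Omega(\varepsilon^{-1/3}))$ classes.

Theorem 1.1 of [GSW] is this statement with $O(\delta^{-8})$ and $\operatorname{twr}(\Omega(\log\frac1\varepsilon))$. The authors remark, without giving a proof, that polynomial height can be obtained by adapting [MS].

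Forcing exponentially finer partitions by nearly orthogonal random bipartitions is Gowers's idea [G], developed in [MS, GH]. Pausing the growth at size $\mathrm{poly}(1/\delta)$ is from [GSW]. Our simplification is to place the levels side by side along a path instead of nesting them, and to track one probability per level. This removes the edge weights, the approximate refinements and the final sampling step.

**Lemma 7.** If $256\le m\le M\le2^{\sqrt m}$, there is an $m\times M$ zero-one matrix such that:

- any two rows, and any two columns, differ in a fraction $\frac12\pm m^{-1/4}$ of their positions;
- in every submatrix, the number of ones is within $M\sqrt m$ of half the number of entries.

*Proof.* Take a random matrix and apply Hoeffding's inequality. There are at most $M^2\le4^{\sqrt m}$ pairs of rows or columns, and each fails with probability at most $2e^{-2\sqrt m}$. There are at most $4^M$ submatrices, and each fails with probability at most $2e^{-2M}$. The total is at most $4(4/e^2)^{16}<1$. ∎

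**Proof of Theorem 6.** Put $s=\lceil4\delta^{-6}\rceil$ and $t=\lfloor\kappa\varepsilon^{-1/3}\rfloor$, where $\kappa>0$ is a small absolute constant. As $\varepsilon$ is small, $s>256$ and $t\ge2$.

*The matrices.* Start with the sequence $1,2,4,16,256$, continue it by $x\mapsto2^{\sqrt x}$, and then insert $s$ if it is missing. Call the result $m_0<m_1<\cdots$. For $x\ge256$, two applications of the map give at least $2^x$, so $m_t\ge\operatorname{twr}(\Omega(t))$.

For each $i\ge1$, choose an $m_{i-1}\times m_i$ zero-one matrix $M_i$ as follows.

- For $i\le4$, take any matrix with distinct columns, and put $\alpha_i=1$ and $\beta_i=1/16$.
- For $i\ge5$, use Lemma 7, and put $\alpha_i=\frac12+m_{i-1}^{-1/4}$ and $\beta_i=\frac12-m_{i-1}^{-1/4}$.

Two rows of $M_i$ differ in at most an $\alpha_i$-fraction of their positions. Two different columns differ in at least a $\beta_i$-fraction, and $\beta_i\ge1/16$. Since $\sum_{i\ge5}m_{i-1}^{-1/4}<1$, the product $\prod_i\alpha_i/\beta_i$ is at most an absolute constant $\Lambda$.

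*The hypergraph.* Split the $n$ vertices as equally as possible into $A,B,C$, and split $C$ as equally as possible into $C_0,C_1$. Choose disjoint sets $U_0,\dots,U_t$, those of even index in $A$ and those of odd index in $B$. For large $n$ we can give them a common size $u\ge n/(4t)$ divisible by $m_0,\dots,m_t$. Split $U_i$ into $m_i$ equal *clusters*.

For $1\le i\le t$, let $G_i$ be the blow-up of $M_i$ between $U_{i-1}$ and $U_i$: two clusters are completely joined if their entry in $M_i$ is $1$, and not joined otherwise. The edges of $H$ are the triples $abc$ such that, for some $i$, $ab\in G_i$ and $c\in C_{i\bmod2}$.

*The links.* The link of a vertex of $A\cup B$ is a vertex-disjoint union of at most two complete bipartite graphs and some isolated vertices. It has a partition into at most five classes with every cell complete or empty.

The link of a vertex of $C_j$ consists of the vertex-disjoint graphs $G_i$ with $i\equiv j\pmod 2$. If $m_i\le s$, split both sides of $G_i$ into their clusters. Otherwise $m_{i-1}\ge s$, and we keep both sides whole. In this case Lemma 7 gives
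$$\big|e(X,Y)-\tfrac12|X||Y|\big|\le u^2/\sqrt{m_{i-1}}\le\delta^3u^2/2$$
whenever $X\subseteq U_{i-1}$ and $Y\subseteq U_i$ are unions of clusters. The expression inside the absolute value is bilinear in the proportions of the clusters that $X$ and $Y$ contain, so the bound holds for all $X$ and $Y$. Thus sets of size at least $\delta u$ span density $\frac12\pm\frac\delta2$, and $G_i$ is $\delta$-regular.

The remaining vertices of $A$ and of $B$ form at most two more classes. Every cell is now complete, empty or $\delta$-regular. The terms $m_i\le s$ sum to at most $3s$, so there are at most $3s+t+3=O(\delta^{-6})$ classes. This proves part 1.

*The lower bound.* Fix a weakly $\varepsilon$-regular equipartition of $H$ with $N$ classes. For a cell $\Gamma$ of density $\rho_\Gamma$, put
$$\operatorname{disc}(\Gamma)=\max_{X\times Y\times Z\subseteq\Gamma}\big|e(X,Y,Z)-\rho_\Gamma|X||Y||Z|\big| .$$
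A regular cell has $\operatorname{disc}(\Gamma)\le\varepsilon|\Gamma|$. The irregular cells have total size at most $8\varepsilon|A||B||C|$, since cell sizes differ by a factor of at most $8$. Hence $\sum_\Gamma\operatorname{disc}(\Gamma)\le\varepsilon n^3$.

Let $\mathcal Q_i$ be the partition that the classes induce on $U_i$. Let $q_i$ be the probability that a $\mathcal Q_i$-pair lies in two different clusters. Note that $q_0=0$. We claim that for $1\le i\le t$,
$$\beta_iq_i\le\alpha_iq_{i-1}+448\,\varepsilon t^2.\tag{2}$$

Choose independently a $\mathcal Q_{i-1}$-pair $(a,a')$, a $\mathcal Q_i$-pair $(b,b')$ and a vertex $c\in C_{i\bmod2}$. Let $\Gamma$ be the cell containing $a,b,c$, and write $G$ for the indicator of $G_i$. The triple $(a,b,c)$ is uniform on $W=U_{i-1}\times U_i\times C_{i\bmod2}$, and it is an edge of $H$ exactly when $G(a,b)=1$. Also $|W|\ge(n/4t)^2(n/7)=n^3/(112t^2)$.

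Given $\Gamma$ and $a'$, the triple $(a,b,c)$ is uniform on the box $\Gamma\cap W$, and the condition $G(a',b)=1$ cuts out a sub-box. Each cell $\Gamma$ occurs with probability $|\Gamma\cap W|/|W|$. Therefore
$$\big|\mathbb E\big[(G(a,b)-\rho_\Gamma)\,G(a',b)\big]\big|\le\sum_\Gamma\frac{\operatorname{disc}(\Gamma)}{|W|}\le112\,\varepsilon t^2 .$$
The same bound holds with $G(a,b')$ in place of $G(a',b)$.

Given $\Gamma$, the pairs $(a',b)$ and $(a,b')$ have the same distribution, so $\mathbb E[\rho_\Gamma G(a',b)]=\mathbb E[\rho_\Gamma G(a,b')]$. It follows that $\mathbb E[G(a,b)G(a',b)]$ and $\mathbb E[G(a,b)G(a,b')]$ differ by at most $224\,\varepsilon t^2$. For bits $x,y$ we have $\mathbf 1[x\ne y]=x+y-2xy$, so
$$\Pr[G(a,b)\ne G(a,b')]\le\Pr[G(a,b)\ne G(a',b)]+448\,\varepsilon t^2 .$$
The left side is at least $\beta_iq_i$, by the column property of $M_i$. The probability on the right is at most $\alpha_iq_{i-1}$, by the row property. This proves (2).

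Iterating (2) from $q_0=0$, and using $\alpha_i\ge\beta_i\ge1/16$, gives
$$q_t\le16\cdot448\,\Lambda\,\varepsilon t^3\le\tfrac12$$
if $\kappa$ is small enough. On the other hand, a class $Q\in\mathcal Q_t$ is chosen with probability $|Q|/u$, and a pair chosen in $Q$ lies in a single cluster with probability at most $(u/m_t)/|Q|$. Summing over $Q$ gives $1-q_t\le N/m_t$. Hence $N\ge m_t/2\ge\operatorname{twr}(\Omega(\varepsilon^{-1/3}))$. ∎
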